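\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cs}{\mathbin{\#}}

\title[SKT, balanced and projective structures]{SKT, balanced and projective structures on the same smooth manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{Primary 53C55; Secondary 32J17, 57R55}
\keywords{SKT, astheno-K\"ahler, balanced, blow-up, six-manifold}

\begin{abstract}
The K\"ahler property of a compact complex surface is determined by its topology. We show that this fails for SKT manifolds in every complex dimension $n\ge 3$. We construct simply connected closed manifolds carrying three complex structures. The first is projective and rational. The second has a metric which is both SKT and astheno-K\"ahler, but has no balanced metric. The third is balanced and has no SKT metric. The last two are not bimeromorphic to K\"ahler manifolds. The examples come from a general result: two compact complex threefolds which become diffeomorphic after connected sums with copies of $S^3\times S^3$ have diffeomorphic iterated blow-ups.
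\end{abstract}

\maketitle

\section{Introduction}

A compact complex surface is K\"ahler exactly when its first Betti number is even. This was conjectured by Kodaira, and proofs independent of the classification were given by Buchdahl \cite{Bu} and Lamari \cite{La}. Any extension to higher dimensions needs an extra hypothesis, and special Hermitian metrics provide natural candidates.

Let $F$ be the fundamental form of a Hermitian metric on a complex manifold of dimension $n$. One says that the metric is \emph{SKT} (or \emph{pluriclosed}) when $dd^cF=0$, \emph{astheno-K\"ahler} when $dd^cF^{n-2}=0$, and \emph{balanced} when $dF^{n-1}=0$. By Gauduchon's theorem all compact surfaces have SKT metrics, so the SKT condition is an obvious choice of hypothesis.

Recent work supports this choice. Fino and Vezzoni conjectured that a compact SKT manifold which also has a balanced metric is K\"ahler. This has been proved by Ren and Tang \cite{RT} for threefolds, and by Chen and Zheng \cite{CZ} and Conti and Marigliano \cite{CM} in all dimensions. The analogous statement for astheno-K\"ahler metrics is false, by examples of Fino, Grantcharov and Vezzoni \cite{FGV} and of Latorre and Ugarte \cite{LU}.

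Building on work of Chiose and R\u asdeaconu, Ren and Tang also proved that the Aeppli and Bott--Chern numbers of a compact SKT threefold $X$ satisfy
\begin{equation}\label{gap}
h^{0,1}_A(X)-h^{0,1}_{BC}(X)=
\begin{cases}
0&\text{if $X$ is K\"ahler,}\\
1&\text{otherwise.}
\end{cases}
\end{equation}
The same formula holds for surfaces, where the left-hand side is the parity of $b_1$. A full analogue of Kodaira's criterion would require \eqref{gap} to be a topological invariant of SKT threefolds too.

The familiar examples are consistent with such a criterion. Compact semisimple Lie groups and non-toral nilmanifolds, the standard sources of SKT metrics, are non-K\"ahler for topological reasons. Conversely, a non-K\"ahler Moishezon manifold or twistor space may be diffeomorphic to a K\"ahler manifold, but it is never SKT \cite{Ch,Ve}. We prove that nevertheless no criterion of this kind exists, even in terms of the smooth structure.

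\begin{teo}\label{main}
For every $n\ge3$ there are infinitely many closed simply connected smooth manifolds $M$ of real dimension $2n$, with distinct second Betti numbers, each carrying complex structures $I_1,I_2,I_3$ such that:
\begin{enumerate}
\item $(M,I_1)$ is a rational projective manifold;
\item $(M,I_2)$ has a Hermitian metric with $dd^cF^k=0$ for all $k$, hence both SKT and astheno-K\"ahler, but has no balanced metric;
\item $(M,I_3)$ has a balanced metric, but no SKT metric.
\end{enumerate}
The three structures induce the same orientation. Neither $(M,I_2)$ nor $(M,I_3)$ is bimeromorphic to a K\"ahler manifold.
\end{teo}

In particular, a simply connected non-K\"ahler SKT manifold can be formal and carry a symplectic form with the hard Lefschetz property.

The theorem is deduced from a statement about arbitrary threefolds. Throughout, $\cong$ means orientation-preserving diffeomorphism, $\Sigma=S^3\times S^3$, and $aN$ is the connected sum of $a$ copies of $N$.

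\begin{teo}\label{stable}
Let $X$ and $Y$ be compact connected complex threefolds such that $X\cs a\Sigma\cong Y\cs b\Sigma$ for some $a,b\geq0$. Then there are iterated blow-ups $\widetilde X\to X$ and $\widetilde Y\to Y$ with $\widetilde X\cong\widetilde Y$. All their centres are points or smooth curves lying over finitely many points of $X$ and $Y$.
\end{teo}

Blowing up a curve of genus $g$ raises $b_3$ by $2g$. For curves in a fixed homology class, the genus also determines the cube of the exceptional class $e$, so changing the genus usually changes the cup product. Smooth topology, however, does not distinguish $e$ from $-e$. We find a rational curve and an elliptic curve which are homologous and have normal bundles of degrees $-1$ and $1$. Their blow-ups then differ by exactly one summand $\Sigma$.

The classification of six-manifolds has been used before to find different complex structures on one smooth manifold, by Okonek and Van de Ven \cite{OV}, LeBrun \cite{LeB} and R\u asdeaconu \cite{Ra}, among others. Our starting point is a variant of the classical remark that a complex $S^6$ blown up at a point is diffeomorphic to $\CP^3$. In symplectic geometry, Cavalcanti \cite{Ca} used blow-ups to remove failures of the hard Lefschetz property.

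Our result is a negative one: it limits the form a K\"ahler criterion can take. We do not extend \eqref{gap} to higher dimensions, nor do we settle Popovici's conjecture that $\partial\bar\partial$-manifolds are balanced.

Section 2 recalls the smooth invariants of a blow-up. Section 3 contains the local construction and the proof of Theorem \ref{stable}. Theorem \ref{main} is proved in Section 4.

\section{Smooth invariants of blow-ups along curves}

We use the following part of the classification of six-manifolds.

\begin{teo}[Wall \cite{Wa}, Jupp \cite{Ju}; see also \cite{OV}]\label{WJ}
Let $M,M'$ be closed, oriented, simply connected smooth six-manifolds with torsion-free homology and $b_3(M)=b_3(M')$. Suppose there is an isomorphism $H^2(M,\Z)\to H^2(M',\Z)$ preserving the trilinear cup product form, the linear form $x\mapsto p_1\cdot x$ and the class $w_2$. Then $M\cong M'$.
\end{teo}

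A connected sum with $\Sigma$ raises $b_3$ by two and leaves the other invariants unchanged.

\begin{lemm}\label{flip}
Let $V$ be a simply connected projective threefold with torsion-free homology. Let $C_0,C_1\subset V$ be smooth connected curves of genus $0$ and $1$ with the same class $\gamma\in H_2(V,\Z)$, and assume $c_1(V)\cdot\gamma=1$. Let $V^{(j)}$ be the blow-up of $V$ along $C_j$, with exceptional class $e_j$.

Then both $V^{(j)}$ are simply connected with torsion-free homology, and $b_3(V^{(1)})=b_3(V^{(0)})+2$. Moreover, the isomorphism
$$
\phi\colon H^2(V^{(0)},\Z)\to H^2(V^{(1)},\Z)
$$
which is the identity on $H^2(V,\Z)$ and sends $e_0$ to $-e_1$ preserves the cup product form, $p_1$ and $w_2$.
\end{lemm}

\begin{proof}
Consider first the blow-up $\widetilde V$ along any smooth connected curve $C$ of genus $g$. By adjunction, the normal bundle of $C$ has degree
$$
\nu=c_1(V)\cdot C+2g-2 .
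$$
The following facts are standard \cite[Chapter 4, \S6]{GH}. The fundamental group is unchanged, and
$$
H^k(\widetilde V,\Z)=H^k(V,\Z)\oplus H^{k-2}(C,\Z).
$$
If $e$ is the exceptional class and $x,y\in H^2(V,\Z)$, then
\begin{equation}\label{cubic}
xye=0,\qquad xe^2=-x\cdot C,\qquad e^3=-\nu ,
\end{equation}
while products of classes from $V$ are unchanged. Finally, omitting pull-backs,
$$
c_1(\widetilde V)=c_1(V)-e,\qquad c_2(\widetilde V)=c_2(V)+[C]-c_1(V)e .
$$

Since $p_1=c_1^2-2c_2$, we obtain $p_1(\widetilde V)=p_1(V)+e^2-2[C]$. Hence
\begin{equation}\label{pont}
p_1(\widetilde V)\cdot x=p_1(V)\cdot x-3\,x\cdot C,\qquad
p_1(\widetilde V)\cdot e=-\nu .
\end{equation}
Also $w_2(\widetilde V)=w_2(V)+e$ modulo $2$.

For $C_0$ we have $\nu=-1$, and for $C_1$ we have $\nu=1$. In \eqref{cubic} and \eqref{pont}, the numbers of even degree in $e$ depend only on the class of $C$, and those of odd degree are $0$ or $-\nu$. So $\phi$ preserves all of them. It also preserves $w_2$, which does not see the sign of $e$.
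\end{proof}

\section{Absorbing $S^3\times S^3$ by blow-ups over a point}

We now show that curves as in Lemma \ref{flip} can be created over any point of any threefold.

\begin{prop}\label{curves}
Let $X$ be a complex threefold and $p\in X$. There is a sequence $V\to X$ of four blow-ups with smooth centres over $p$, such that the preimage of $p$ contains a smooth rational curve $C_0$ and a smooth elliptic curve $C_1$ with
$$
[C_0]=[C_1]\in H_2(V,\Z),\qquad c_1(V)\cdot C_j=1 .
$$
In a coordinate ball centred at $p$, the construction is the same for every $X$.
\end{prop}

\begin{proof}
Blow up $p$, and let $P$ be the exceptional plane, with coordinates $[u:v:w]$. Consider the quartic
$$
\Gamma=\{\,uv(u-v)w+u^4+v^4=0\,\}\subset P .
$$
Its equation has degree one in $w$, with coprime coefficients. Thus $\Gamma$ is irreducible, rational, and smooth away from $q=[0:0:1]$. At $q$ it has an ordinary triple point.

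Next blow up the point $q$ of the threefold, and let $Q$ be the new exceptional plane. The proper transform $\widetilde\Gamma$ is a smooth connected rational curve. It meets $Q$ transversally at three distinct points $q_1,q_2,q_3$, one for each branch of $\Gamma$ at $q$. These points lie on the line $\mathbb P(T_qP)\subset Q$, so we can choose coordinates $[x:y:z]$ on $Q$ with
$$
q_1=[1:0:0],\qquad q_2=[0:1:0],\qquad q_3=[1:1:0].
$$
Put $r=[0:0:1]\in Q$. Let $V$ be obtained by blowing up the two disjoint centres $\widetilde\Gamma$ and $r$.

The proper transform $\widetilde Q\subset V$ is the blow-up of the plane $Q$ at $q_1,q_2,q_3,r$. Call its exceptional curves $f_1,f_2,f_3,m$, and let $\ell\subset\widetilde Q$ be a general line. By transversality, the $f_i$ are fibres of the exceptional $\CP^1$-bundle over $\widetilde\Gamma$. As $\widetilde\Gamma$ is connected, they have one and the same class $f$ in $H_2(V,\Z)$.

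The curves $\ell$ and $m$ are lines in exceptional planes of point blow-ups, and are disjoint from all later centres. The formula for the canonical class of a blow-up therefore gives
\begin{equation}\label{degrees}
c_1(V)\cdot\ell=2,\qquad c_1(V)\cdot m=2,\qquad c_1(V)\cdot f=1 .
\end{equation}

Now take the two cubics in $Q$
$$
D_0=\{x(y^2-z^2)+yz^2=0\},\qquad D_1=\{xy(x-y)+z^2(x+y)=0\}.
$$
The equation of $D_0$ has degree one in $x$, with coprime coefficients. So $D_0$ is irreducible and rational, and its only singularity is a node at $q_1$. It contains $q_2$ and $r$, but not $q_3$.

The cubic $D_1$ contains all four points, and it is smooth. Indeed, a singular point would satisfy $z(x+y)=0$. The line $z=0$ meets $D_1$ in three distinct points, which are therefore smooth. The line $x+y=0$ meets $D_1$ only at $r$, where the derivative in $x$ is nonzero.

Let $C_j\subset\widetilde Q$ be the proper transform of $D_j$. It is a smooth connected curve of genus $j$. In $H_2(\widetilde Q,\Z)$ we have
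$$
[C_0]=3\ell-2f_1-f_2-m,\qquad [C_1]=3\ell-f_1-f_2-f_3-m .
$$
Both classes map to $3\ell-3f-m$ in $H_2(V,\Z)$. By \eqref{degrees}, $c_1(V)\cdot C_j=6-3-2=1$.
\end{proof}

For $j=0,1$, we call the four blow-ups above, followed by the blow-up of $C_j$, the \emph{modification of type $j$} at $p$. Apply it to a closed ball in $\mathbb C^3$ and cap off the boundary sphere with a disc. This gives a closed oriented six-manifold $N_j$. A modification of type $j$ changes the smooth manifold underlying any threefold $X$ into $X\cs N_j$.

\begin{prop}\label{absorb}
We have $N_1\cong N_0\cs\Sigma$. Moreover, $N_j$ is simply connected, $b_2(N_j)=5$ and $b_3(N_j)=2j$.
\end{prop}

\begin{proof}
Apply Proposition \ref{curves} to $X=\CP^3$. The resulting $V$ satisfies the hypotheses of Lemma \ref{flip}, and $V^{(j)}\cong\CP^3\cs N_j$. It follows that $N_j$ is simply connected with torsion-free homology. The five centres are three points, a rational curve and $C_j$, which gives the Betti numbers.

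In the splitting
$$
H^2(V^{(j)},\Z)=H^2(\CP^3,\Z)\oplus H^2(N_j,\Z),
$$
the second summand is generated by the total transforms of the five exceptional classes. Hence the isomorphism $\phi$ of Lemma \ref{flip} respects the splittings. The cup product form, $p_1$ and $w_2$ of a connected sum are the direct sums of those of the summands. So $\phi$ restricts to an isomorphism $H^2(N_0,\Z)\to H^2(N_1,\Z)$ preserving these invariants. Theorem \ref{WJ} now applies to $N_0\cs\Sigma$ and $N_1$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{stable}$]
At distinct points of $X$, perform $a$ modifications of type $1$ and $b$ of type $0$. At distinct points of $Y$, perform $b$ of type $1$ and $a$ of type $0$. By Proposition \ref{absorb},
$$
\widetilde X\cong X\cs a\Sigma\cs(a+b)N_0\cong Y\cs b\Sigma\cs(a+b)N_0\cong\widetilde Y .
$$
\end{proof}

The classification theorem was applied only to the local pieces $N_j$. This is why no assumption on the fundamental group or the homology of $X$ and $Y$ is needed.

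\section{Special Hermitian metrics on the modified manifolds}

We consider Hermitian forms satisfying
\begin{equation}\label{strong}
dd^cF=0,\qquad dF\wedge d^cF=0 .
\end{equation}
For such a form $dd^cF^k=0$ for every $k$, because
$$
dd^cF^k=kF^{k-1}\wedge dd^cF+k(k-1)F^{k-2}\wedge dF\wedge d^cF .
$$
The blow-up statement in the next lemma is due to Fino and Tomassini \cite{FT1,FT2}. We include the short argument.

\begin{lemm}\label{metric}
On compact complex manifolds, the existence of a Hermitian form satisfying \eqref{strong} is preserved by blow-ups with smooth centre and by products with compact K\"ahler manifolds.
\end{lemm}

\begin{proof}
The equations \eqref{strong} are preserved by holomorphic pull-back and by the addition of a closed real $(1,1)$-form. This settles the case of products.

For a blow-up $\pi$ with exceptional divisor $E$, the bundle $\mathcal O(-E)$ has a Hermitian metric whose curvature form $\eta$ is positive along the fibres of $\pi$. The form $\pi^*F$ is semipositive, and its kernel is the tangent space to these fibres. By compactness, $\pi^*F+\varepsilon\eta$ is positive for small $\varepsilon>0$.
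\end{proof}

We use two known complex threefolds.

The first is the Calabi--Eckmann manifold $X_0=S^3\times S^3$, viewed as a torus bundle over $\CP^1\times\CP^1$ as in \cite[Section 3]{FGV}. Let $\theta_1,\theta_2$ be the connection forms of the two Hopf fibrations, so that $d\theta_j=\omega_j$ is the pull-back of the area form of the $j$-th factor. Take the complex structure which rotates $\theta_1$ into $\theta_2$, with Hermitian form
$$
F=\omega_1+\omega_2+\theta_1\wedge\theta_2 .
$$
Up to a sign depending on conventions,
$$
dF=\omega_1\wedge\theta_2-\omega_2\wedge\theta_1,\qquad
d^cF=\pm(\omega_1\wedge\theta_1+\omega_2\wedge\theta_2).
$$
Both $dd^cF$ and $dF\wedge d^cF$ are multiples of $\omega_1^2+\omega_2^2=0$. Thus $F$ satisfies \eqref{strong}.

The second is a balanced threefold $W_0$ diffeomorphic to $2\Sigma$. Fu, Li and Yau proved that $k\Sigma$ has a complex structure with a balanced metric for every $k\ge2$ \cite[Corollary 1.3]{FLY}.

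\begin{proof}[Proof of Theorem $\ref{main}$]
Let first $n=3$. Blowing up a point of a threefold amounts to a connected sum with $\overline{\CP^3}$. We have $\overline{\CP^3}\cong\CP^3$, since complex conjugation reverses the orientation. Define three threefolds, performing all operations at distinct points:
\begin{itemize}
\item $Y$ is $\CP^3$ with two modifications of type $1$;
\item $X$ is $X_0$ with one point blown up, one modification of type $0$ and one of type $1$;
\item $W$ is $W_0$ with one point blown up and two modifications of type $0$.
\end{itemize}
Their underlying oriented manifolds are
$$
\begin{aligned}
Y&\cong\CP^3\cs N_1\cs N_1,\\
X&\cong\CP^3\cs(\Sigma\cs N_0)\cs N_1,\\
W&\cong\CP^3\cs(\Sigma\cs N_0)\cs(\Sigma\cs N_0).
\end{aligned}
$$
By Proposition \ref{absorb}, they are simply connected and diffeomorphic. Blowing up $s$ further points on each gives diffeomorphic threefolds $Y_s,X_s,W_s$ with $b_2=11+s$. For arbitrary $n\ge3$, we take
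$$
\begin{gathered}
(M,I_1)=Y_s\times\CP^{n-3},\qquad (M,I_2)=X_s\times\CP^{n-3},\\
(M,I_3)=W_s\times\CP^{n-3}.
\end{gathered}
$$
The first manifold is projective and rational by construction.

By Lemma \ref{metric}, $(M,I_2)$ has a Hermitian form satisfying \eqref{strong}. The pull-back of $\omega_1=d\theta_1$ to $(M,I_2)$ is a nonzero, semipositive, exact $(1,1)$-form. If $G$ were the fundamental form of a balanced metric, we would get
$$
0<\int_M d\theta_1\wedge G^{n-1}=0 ,
$$
which is Michelsohn's obstruction \cite{Mi}. So $(M,I_2)$ is not balanced. By a theorem of Alessandrini and Bassanelli \cite{AB}, the existence of a balanced metric is a bimeromorphic invariant of compact complex manifolds. Hence $(M,I_2)$ is not bimeromorphic to a K\"ahler manifold.

The same theorem shows that $W_s$ is balanced. Products of balanced manifolds are balanced \cite{Mi}, so $(M,I_3)$ is balanced. Suppose that some compact K\"ahler manifold $(Z,\kappa)$ is bimeromorphic to it. After blowing up $Z$, we may assume that there is a surjective holomorphic map $\rho\colon Z\to W_0$. Then $\rho_*\kappa^{n-2}$ is a nonzero closed positive $(1,1)$-current on $W_0$. It is exact, because $b_2(W_0)=0$. Pairing it with the square of a balanced form on $W_0$ gives a contradiction.

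In particular $(M,I_3)$ is not K\"ahler. A compact complex manifold with both a balanced and an SKT metric is K\"ahler \cite{CZ,CM}, so $(M,I_3)$ has no SKT metric.
\end{proof}

If the balanced structure is not required, a smaller example suffices.

\begin{corol}\label{small}
There is a rational projective threefold with $b_2=6$ and $b_3=2$ which is diffeomorphic to a non-K\"ahler SKT threefold. Hence the number $h^{0,1}_A-h^{0,1}_{BC}$ in \eqref{gap} is not a diffeomorphism invariant of compact SKT threefolds.
\end{corol}

\begin{proof}
Let $Y'$ be $\CP^3$ with one modification of type $1$. Let $X'$ be $X_0$ with one point blown up and one modification of type $0$. Then
$$
X'\cong\CP^3\cs\Sigma\cs N_0\cong\CP^3\cs N_1\cong Y' .
$$
As above, $X'$ is SKT and not balanced.
\end{proof}

On a surface, $2h^{0,1}-b_1$ is $0$ or $1$ and is determined by the topology. For SKT structures on a fixed manifold, it can take arbitrarily many values.

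\begin{corol}
For every $k\geq1$ there is a simply connected projective manifold of complex dimension $3k$ whose underlying smooth manifold carries SKT complex structures with $h^{0,1}=j$ for each $j=0,1,\dots,k$.
\end{corol}

\begin{proof}
The manifolds $(X')^j\times(Y')^{k-j}$ are all diffeomorphic, and their product metrics are SKT. It is classical that $h^{0,1}(X_0)=1$, and $h^{0,1}$ is unchanged by blow-ups. Thus $h^{0,1}(X')=1$ and $h^{0,1}(Y')=0$, and the K\"unneth formula gives the claim.
\end{proof}

\begin{remark}
{\em The threefolds $X'$ and $Y'$ have Todd genus $0$ and $1$, so no diffeomorphism between them preserves the Chern classes. We do not know whether a non-K\"ahler SKT structure can be homotopic, as an almost complex structure, to a K\"ahler one. For $n\ge4$, the smooth structure together with the Chern numbers still does not decide whether an SKT manifold is K\"ahler: the products of $X'$ and $Y'$ with a complex torus of dimension $n-3$ are diffeomorphic, and all their Chern numbers vanish.}
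\end{remark}

\end{document}
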